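\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,algorithm,algorithmic,xspace,times}
\usepackage[footnotesize]{caption}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\classNP}{\mathsf{NP}}
\newcommand{\classP}{\mathsf{P}}
\newcommand{\classAPX}{\mathsf{APX}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\OPT}{\mathrm{OPT}}
\renewcommand{\vec}[1]{{\boldsymbol{#1}}}
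\newcommand{\sweep}{\textsc{Sweep}\xspace}
\newcommand{\follow}{\textsc{FollowSchedule}\xspace}
\newcommand{\splitting}{\textsc{Set Splitting}\xspace}

\title{The Approximation Threshold of the\\ Continuous Network Design Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{continuous network design problem} (CNDP), a planner buys capacities on the edges of a network, the users settle into a Wardrop equilibrium, and the planner pays for the capacities and for the resulting travel time. Gairing, Harks and Klimm obtained approximation guarantees of $49/41\approx1.195$ for affine and $9/5$ for general latency functions, and they proved that guarantees below about $1.00002$ are $\classNP$-hard to achieve.

We determine the exact threshold of approximability for \emph{every} set $\S$ of semi-convex latency functions. It is the worst-case gap $\rho(\S)$ between CNDP and the relaxation without equilibrium constraints. A single algorithm achieves $\rho(\S)+\epsilon$ in polynomial time for every fixed $\epsilon>0$, and every factor below $\rho(\S)$ is $\classNP$-hard, on directed as well as undirected networks. The threshold equals $2/(2-\eu^{-3/2})\approx1.1256$ for affine latencies and $\eu/(\eu-1)\approx 1.5820$ for general latencies, and we give a closed formula for polynomials of any degree. In these cases $O(1/\epsilon)$ rounds of shortest path computations suffice. We also settle a question of Gairing, Harks and Klimm on the variant with one global budget.
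\end{abstract}

\begin{center}
{\bf Keywords}: Bilevel optimization, Network design, Wardrop equilibrium,\\ Approximation algorithms, Hardness of approximation
\end{center}

\section{Introduction}

Wardrop's model~\cite{Wardrop52,Beckmann56} describes a congested network whose users each choose a quickest path, given the choices of the others. The latency of an edge grows with the ratio of its flow to its capacity. A standard choice, due to the Bureau of Public Roads (BPR)~\cite{Bur64}, is a constant plus a multiple of the fourth power of this ratio. A planner who installs capacity has to anticipate how the users will respond, and Braess' paradox~\cite{Braess68} shows that more capacity can make all of them worse off.

The \emph{continuous network design problem} (CNDP) formalizes the planner's task~\cite{Leblanc79,Dantzig79}. Capacity can be bought on every edge at a given unit price. The objective is the construction cost plus the routing cost of the equilibrium that results. If the planner could also dictate the routes, the problem would reduce to shortest path computations. This \emph{relaxation} is the basis of the known approximation algorithms.

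Marcotte~\cite{Marcotte86} proved the first guarantees, for latencies that are a monomial plus a constant. His bound for affine latencies is $5/4$. Gairing, Harks and Klimm~\cite{GHK17} extended his analysis to general latency functions and combined his heuristic with a uniform scaling of the capacities. This gave $49/41$ for affine and $9/5$ for general latencies. They also proved that CNDP is $\classAPX$-hard, with an inapproximability factor of about $1.00002$ for affine latencies on directed networks. To our knowledge, neither side has been improved since.

\paragraph{Our Results and Used Techniques.}
We close the gap between these bounds for every set $\S$ of allowed latency functions. Let $\rho(\S)$ be the worst-case ratio between the optimum of CNDP and the optimum of its relaxation. We show that CNDP has a polynomial time $(\rho(\S)+\epsilon)$-approximation for every $\epsilon>0$, and that it has no approximation with a factor below $\rho(\S)$ unless $\classP=\classNP$ (Theorem~\ref{thm:main}). For polynomials with non-negative coefficients and degree at most $\Delta$, the threshold is
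\begin{equation}\label{eq:rho}
\rho_\Delta=\left(1-\frac{\Delta}{\Delta+1}\,\exp\Bigl(\frac{1}{\Delta+1}-(\Delta+1)^{1/\Delta}\Bigr)\right)^{-1}.
\end{equation}
For concave latencies it is $\rho_1$, and for general latencies it is $\eu/(\eu-1)$; see Table~\ref{tab:results}. The lower bound $\rho_\Delta$ holds even if all edges have the same latency function $1+x^\Delta$.

\begin{table}[t]
\centering\small
\caption{Previous guarantees and the exact thresholds. A threshold can be achieved up to any $\epsilon>0$, and every smaller factor is $\classNP$-hard.}
\label{tab:results}
\begin{tabular}{lrr}
\toprule
Latency functions & Guarantee of~\cite{GHK17} & Threshold\\
\midrule
affine, concave & $49/41\approx1.195$ & $2/(2-\eu^{-3/2})\approx1.1256$\\
polynomials of degree $\le 2$ & $\approx1.300$ & $\approx1.1970$\\
polynomials of degree $\le 3$ & $\approx1.369$ & $\approx1.2452$\\
polynomials of degree $\le 4$ & $\approx1.418$ & $\approx1.2805$\\
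convex, semi-convex & $9/5=1.8$ & $\eu/(\eu-1)\approx1.5820$\\
\bottomrule
\end{tabular}
\end{table}

Our algorithms choose the latencies first, route on shortest paths, and then buy exactly the capacity that produces these latencies. They do this for a sequence of latency vectors and return the cheapest outcome. The analysis rests on the concavity of the total shortest path distance as a function of the edge lengths. If a candidate is expensive, then this function changes quickly from one vector of the sequence to the next. The total change is bounded by the optimum of the relaxation, so some candidate is cheap. For the classes in Table~\ref{tab:results}, equally spaced points on a line segment form an optimal sequence in the limit. For arbitrary $\S$, the best sequence solves a concave maximization problem.

The value function of this maximization problem also yields the hardness result. Its supergradients form a menu of paths such that, for all latencies, the quickest path on the menu is expensive. We arrange many copies of the menu in a network of large girth that prevents the planner from treating the paths of a menu differently. We then insert switches that can be turned off at negligible cost if and only if an instance of \splitting is solvable. The reduction does not use the PCP theorem.

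\paragraph{Further Application.}
For the quartic BPR functions, our results replace the guarantee $1.418$ of~\cite{GHK17} by the optimal value $\rho_4\approx1.2805$. For Davidson's queueing delay $x/(1-x)$, they replace $9/5$ by $\eu/(\eu-1)+\epsilon$. The switches also show that the budgeted version of CNDP with affine latencies is $\classNP$-hard to approximate within $4/3-\epsilon$ when there is just one global budget. This was left open in~\cite{GHK17}.

\paragraph{Further Related Work.}
Most work on CNDP concerns numerical methods; see Yang and Bell~\cite{Yang98} for a survey and Livne~\cite{Livne26} for a recent solver. For monomials plus a constant, one-parameter families of candidate solutions already occur among the heuristics of Marcotte~\cite{Marcotte86}; see also~\cite{Marcotte92}. Our first algorithm searches a family of this kind. What is new is its extension to general latencies and an analysis that plays the candidates off against each other.

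Tight bounds are known for some neighboring problems. Roughgarden~\cite{Roughgarden06} obtained them for the problem of deleting edges, and Bhaskar, Ligett and Schulman~\cite{BLS14} for improving a network with affine latencies and given initial capacities under a budget. In both cases the threshold for affine latencies is the price of anarchy $4/3$. Paccagnan and Gairing~\cite{PG24} found the threshold for minimizing the social cost of atomic congestion games, for each class of latency functions.

Our reduction borrows three ideas. Protecting an edge by an extra commodity of large demand is taken from~\cite{GHK17}. The switch adapts the reduction from hypergraph $2$-coloring to disjoint connected subgraphs, see~\cite{HPW09}. Large girth is obtained by the deletion method of Erd\H{o}s~\cite{Erdos59}.

\section{Preliminaries}

An instance consists of a directed or undirected graph $G=(V,E)$ and a set $K$ of commodities. Commodity $k$ has a source $s_k$, a sink $t_k\ne s_k$ that is reachable from $s_k$, and a demand $d_k>0$. A \emph{flow} distributes each demand over simple $s_k$-$t_k$-paths, and $v_e$ denotes the total flow on edge $e$. Each edge has a latency function $S_e\in\S$ and a price $\ell_e>0$. With capacity $z_e$, its latency is $S_e(v_e/z_e)$; this is read as $\infty$ if $z_e=0$. Throughout, $\S$ is a non-empty set with the following property, which is slightly weaker than the standing assumption of~\cite{GHK17}.

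\begin{assumption}\label{ass}
Every $S\in\S$ is a continuous, non-decreasing and unbounded function $\R_{\ge0}\to[0,\infty]$ with $S(0)<\infty$. Where it is finite, $S$ is strictly increasing, differentiable except possibly at $0$, and semi-convex, that is, $x\mapsto xS(x)$ is convex.
\end{assumption}

A flow is a \emph{Wardrop equilibrium} for the capacities $\vec z$ if it uses only paths of minimum latency. We write $\W(\vec z)$ for the set of these flows.

\begin{definition}[CNDP]
The continuous network design problem is to minimize
\[
C(\vec v,\vec z)=\sum_{e\in E}\bigl(S_e(v_e/z_e)\,v_e+\ell_e z_e\bigr)
\]
over all $\vec z\ge0$ and $\vec v\in\W(\vec z)$, where an edge without flow has no routing cost. The optimal value is $\OPT$. The optimal value of the relaxation in which $\vec v$ may be any flow is $C^*$.
\end{definition}

It is convenient to use latencies instead of capacities as variables. A \emph{type} is a pair $\tau=(S,\ell)$ with $S\in\S$ and $\ell>0$. To run an edge of type $\tau$ at latency $y>S(0)$, the planner pays, per unit of flow, the construction cost and total cost
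\[
g_\tau(y)=\ell/S^{-1}(y)\qquad\text{and}\qquad c_\tau(y)=y+g_\tau(y).
\]
Both are set to $\infty$ for $y\le S(0)$. The function $z\mapsto S(1/z)$ is the perspective of $xS(x)$, so it is convex and decreasing. Its inverse is $g_\tau/\ell$. Hence $g_\tau$ is convex and decreasing, and $c_\tau$ is convex. As $c_\tau$ tends to infinity at both ends of $(S(0),\infty)$, it attains its minimum $m_\tau$ at some $y^*_\tau>S(0)$. We put $g_\tau^*=g_\tau(y_\tau^*)$, so that $m_\tau=y^*_\tau+g^*_\tau$. Since $g_\tau(m_\tau)\le g^*_\tau\le m_\tau$, we have
\begin{equation}\label{eq:twice}
c_\tau(m_\tau)\le 2m_\tau .
\end{equation}
An edge $e$ inherits $g_e,c_e,y^*_e,g^*_e,m_e$ from its type. We write $\vec c(\vec y)$ for the coordinatewise application of these functions. For edge lengths $\vec y\ge 0$, let $F(\vec y)=\sum_{k\in K}d_k\dist_{\vec y}(s_k,t_k)$. Thus $F(\vec y)\le\vec v\cdot\vec y$ for every flow $\vec v$, with equality if $\vec v$ uses only $\vec y$-shortest paths.

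\begin{lemma}\label{lem:latency}
\begin{itemize}
\item[(a)] Let $y_e\in(S_e(0),\infty]$ for all $e$, and let $\vec v$ use only $\vec y$-shortest paths of finite length. Put $z_e=v_e/S_e^{-1}(y_e)$ if $v_e>0$ and $z_e=0$ otherwise. Then $\vec v\in\W(\vec z)$ and $C(\vec v,\vec z)=\sum_{e:v_e>0}v_e\,c_e(y_e)$.
\item[(b)] If $C(\vec v,\vec z)$ is finite and $y_e=S_e(v_e/z_e)$, then $C(\vec v,\vec z)\ge\sum_{e:v_e>0}v_e\,c_e(y_e)$.
\item[(c)] \emph{(Marcotte~\cite{Marcotte86})} $C^*=F(\vec m)$.
\end{itemize}
\end{lemma}

\begin{proof}
An edge with flow $v_e>0$ and latency $y_e$ costs exactly $v_ec_e(y_e)$. This gives (b), (c) and the cost in (a). In (a), every used edge has latency $y_e$ and every unused edge has latency $\infty\geq y_e$. So the used paths remain shortest.
\end{proof}

We now define the threshold. Let $T$ be a finite set of types and let $B:\R^T_{>0}\to\R_{\ge0}$ be concave and positively homogeneous. By homogeneity, $P$ is a supergradient of $B$ at $\vec y$ if and only if $P\cdot\vec y=B(\vec y)$ and $P\cdot\vec x\ge B(\vec x)$ for all $\vec x$. In particular $P\ge0$. One should think of the supergradients as a menu of paths, where $P$ consists of $P_\tau$ edges of type $\tau$. If all edges of type $\tau$ have latency $y_\tau$, then the supergradients at $\vec y$ are the quickest paths.

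\begin{definition}\label{def:barrier}
The function $B$ is a \emph{barrier} on $T$ if $P\cdot\vec c(\vec y)\ge1$ whenever $\vec c(\vec y)$ is finite and $P$ is a supergradient of $B$ at $\vec y$. We let $\rho(\S)$ be the supremum of $1/B(\vec m)$ over all finite sets $T$ of types and all barriers $B$ on $T$, where $\vec m=(m_\tau)_{\tau\in T}$.
\end{definition}

The barrier $y\mapsto y/m_\tau$ on a single type shows that $\rho(\S)\ge1$. Taking $\vec y=\vec m$ and using~\eqref{eq:twice} shows that $\rho(\S)\le2$. Our main result is the following combination of Theorems~\ref{thm:hardness} and~\ref{thm:follow}.

\begin{theorem}\label{thm:main}
Let $\S$ satisfy Assumption~\ref{ass}. The following statements hold both for directed and for undirected networks with latency functions in $\S$.
\begin{itemize}
\item[(a)] The supremum of $\OPT/C^*$ over all instances is $\rho(\S)$.
\item[(b)] For every $\epsilon>0$, a solution of cost at most $(\rho(\S)+\epsilon)\,C^*$ can be computed in polynomial time.
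\item[(c)] For $1\le\alpha<\rho(\S)$, it is strongly $\classNP$-hard to approximate CNDP within a factor of $\alpha$.
\end{itemize}
\end{theorem}

\begin{remark}
As in~\cite{GHK17}, the algorithms may solve equations in a single latency function: they evaluate $S_e^{-1}$ and compute $y_e^*$. For polynomials this can be avoided, see Remark~\ref{rem:rational}. The reduction uses a fixed finite set of types, so it does not depend on how types are encoded.
\end{remark}

\section{Hardness}

This section proves the lower bounds of Theorem~\ref{thm:main} and then evaluates them for polynomials.

\begin{theorem}\label{thm:hardness}
Let $1\le\alpha<\rho(\S)$. On directed and on undirected networks, there are instances with $\OPT>\alpha\,C^*$, and it is strongly $\classNP$-hard to approximate CNDP within a factor of $\alpha$.
\end{theorem}

A single commodity facing the menu of a barrier is not a hard instance, because the planner builds only the path that is best in the relaxation. We therefore let many commodities share their edges, so that the planner cannot slow down the unwanted paths of one commodity without slowing down the good paths of others.

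\subsection{Three Building Blocks}

First we replace the barrier by a finite menu that tolerates small errors. The proof is a compactness argument and is given in the appendix.

\begin{lemma}\label{lem:menu}
Let $B$ be a barrier on $T$ and $\epsilon\in(0,1/10)$. There are a finite set $\P\subset\mathbb Z_{\ge1}^T$ of \emph{profiles} and numbers $\delta,\Phi>0$ such that, with $R=\min_{P\in\P}P\cdot\vec m$, the following holds.
\begin{itemize}
\item[(a)] If $\vec y\in\R^T_{>0}$ and $P\in\P$ satisfy $P\cdot\vec y\le P'\cdot\vec y+\delta$ for all $P'\in\P$, then $P\cdot\vec c(\vec y)\ge\Phi$.
\item[(b)] $\Phi/R\ge(1-\epsilon)/(B(\vec m)+\epsilon)$.
\item[(c)] $\Phi\le2R$, and $m_\tau\le\epsilon\,\Phi$ for all $\tau\in T$.
\end{itemize}
\end{lemma}

Let $L=\max_{P\in\P}\sum_\tau P_\tau$. The second building block describes how the commodities share edges. A \emph{template} consists of a finite set of \emph{links}, each with a type in $T$, and a non-empty finite family of \emph{gadgets}. A gadget is a family of \emph{routes} that contains at least one route of each profile. A route of profile $P$ is a sequence of links, $P_\tau$ of which have type $\tau$. The \emph{incidence graph} of the template is the bipartite multigraph with one edge between a gadget and a link for each occurrence of the link in the gadget.

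Given a labeling of the links by $\{0,\dots,W-1\}$, call a link \emph{lowest} in a gadget if no link of the same type in that gadget has a smaller label. The gadget is \emph{flat} if, for every profile, it has a route of that profile that consists of lowest links only.

\begin{lemma}\label{lem:template}
For every integer $W\ge2$ there is an integer $Q$ such that for every integer $\gamma\geq 1$ there is a template with the following properties.
\begin{itemize}
\item[(a)] Every gadget has at most $Q$ occurrences of links.
\item[(b)] The incidence graph has no cycle with at most $2\gamma$ edges. In particular, no link occurs twice in a gadget.
\item[(c)] For every labeling, at least a $(1-5\epsilon)$-fraction of the gadgets is flat.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J=\lceil|T|W/\epsilon\rceil$ and $q_1=1/W$. For $j=1,\dots,J$, choose first an integer $D_j\geq 1$ and then $q_{j+1}\in(0,q_j)$ such that
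\begin{equation}\label{eq:scales}
|\P|\,(1-q_j^L)^{D_j}\le\epsilon\qquad\text{and}\qquad|\P|\,D_j\,L\,W\,q_{j+1}\le\epsilon .
\end{equation}
Let $Q=|\P|\,L\max_jD_j$. Take $M$ links of each type, where $M$ is large. To draw a \emph{random gadget}, choose $j\in\{1,\dots,J\}$ uniformly and create $D_j$ routes of each profile. Fill each position of these routes independently with a uniform link of the required type.

Fix a labeling, and let $\pi_{\tau,w}$ be the fraction of the links of type $\tau$ that have label $w$. The intervals $[q_{j+1},q_j)$ are disjoint. So, with probability at least $1-\epsilon$, the interval of the chosen $j$ contains none of the $|T|W$ numbers $\pi_{\tau,w}$. Condition on such a $j$, and call $w$ \emph{frequent} for $\tau$ if $\pi_{\tau,w}\ge q_j$. Every type has a frequent label, as $q_j\le1/W$. All other labels have $\pi_{\tau,w}<q_{j+1}$.

By the second inequality in~\eqref{eq:scales}, with probability at least $1-\epsilon$ all links of the gadget have frequent labels. By the first, with probability at least $1-\epsilon$ each profile has a route all of whose links have the smallest frequent label of their type. If both events occur, the gadget is flat. Hence a random gadget fails to be flat with probability at most $3\epsilon$.

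Now draw $AM$ independent gadgets, where $A$ is an integer with $2\epsilon^2A\ge|T|\ln W+1$. By Hoeffding's inequality and a union bound, the probability that some labeling has more than $4\epsilon AM$ non-flat gadgets is at most $W^{|T|M}\exp(-2\epsilon^2AM)\le\eu^{-M}$.

A cycle with $2i$ edges is specified by a sequence of $i$ distinct gadgets and two distinct positions in each. Given the sizes of the gadgets, the $i$ required coincidences of links occur with probability at most $M^{-i}$. The expected number of cycles with at most $2\gamma$ edges is therefore at most $\sum_{i\le\gamma}(AQ^2)^i$, which does not depend on $M$. By Markov's inequality, for large $M$ there is an outcome with at most $\epsilon AM$ such cycles and at most $4\epsilon AM$ non-flat gadgets under every labeling. Deleting one gadget from each of these cycles gives the template.
\end{proof}

The third building block encodes the $\classNP$-complete problem \splitting~\cite{GJ79}. Its input is a family $\mathcal C$ of $\lambda\ge1$ non-empty subsets of a finite set $U$. The family is \emph{splittable} if $U$ can be colored red and blue so that every $X\in\mathcal C$ contains both colors.

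A \emph{switch} from $a$ to $b$ has the vertices $a$ and $b$, a copy of $U$, and two vertices $X^+,X^-$ for each $X\in\mathcal C$. Its edges are $(a,u)$ and $(u,b)$ for $u\in U$, and $(u,X^+)$ and $(X^-,u)$ for $u\in X\in\mathcal C$. Only $a$ and $b$ are attached to the rest of the network. The \emph{guarded pairs} of the switch are the $2\lambda$ pairs $(a,X^+)$ and $(X^-,b)$. For undirected networks, we ignore the directions here and below.

\begin{lemma}\label{lem:switch}
\begin{itemize}
\item[(a)] If $\mathcal C$ is splittable, the switch can be \emph{turned off}: it has a subgraph that joins each guarded pair by a path with two edges and has $a$ and $b$ in different (weak) components.
\item[(b)] If $\mathcal C$ is not splittable and, for some non-negative edge lengths in the network, all guarded pairs have distance at most $\omega$, then $\dist(a,b)\le2\omega$.
\end{itemize}
\end{lemma}

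\begin{proof}
For (a), keep the edges $(a,u)$ and $(u,X^+)$ for red $u$, and the edges $(X^-,u)$ and $(u,b)$ for blue $u$. For (b), color $u$ red if $\dist(a,u)\le\omega$ and blue otherwise. Each $X$ contains a red element, namely the last vertex before $X^+$ on a shortest $a$-$X^+$-path. So some $X$ is entirely red. The second vertex $u$ of a shortest $X^-$-$b$-path lies in $X$ and has $\dist(u,b)\le\omega$. Thus $\dist(a,b)\le2\omega$.
\end{proof}

\subsection{The Reduction}

The \emph{skeleton} of a template is the following graph. The links are pairwise disjoint edges, and each gadget $k$ has two private \emph{terminals} $s_k$ and $t_k$. For each route of $k$, we add private edges called \emph{connectors}: from $s_k$ to the tail of the first link, from the head of each link to the tail of the next, and from the head of the last link to $t_k$. The routes of $k$ become internally disjoint $s_k$-$t_k$-paths. A route has at most $2L$ connectors, and a gadget has at most $2Q$.

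Shared links create further paths. The next lemma, proved in the appendix, shows that all of them are long.

\begin{lemma}\label{lem:paths}
Consider a template as in Lemma~\ref{lem:template} and a simple $s_k$-$t_k$-path $\Pi$ in its skeleton, with directions ignored. Then one of the following holds.
\begin{itemize}
\item[(i)] $\Pi$ is a route of $k$.
\item[(ii)] $\Pi$ contains at least $\gamma$ connectors.
\item[(iii)] For some gadget $k'\ne k$, the path $\Pi$ contains a complete route of $k'$ and all but one of the links of another route of $k'$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Choose a barrier $B$ on a set $T$ and $\epsilon\in(0,1/10)$ such that
\begin{equation}\label{eq:eps}
\frac{(1-5\epsilon)(1-\epsilon)^2}{(1+\epsilon)(B(\vec m)+\epsilon)}>\alpha .
\end{equation}
Take $\P,\delta,\Phi,R$ from Lemma~\ref{lem:menu}. Fix a type $\tau_0\in T$, and write $y_0=y^*_{\tau_0}$ and $m_0=m_{\tau_0}$. Put
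\[
\kappa=\max_{\tau\in T}\frac{m_\tau}{y^*_\tau},\qquad
\delta'=\frac{\delta}{2L},\qquad
W=\Bigl\lceil\frac{\Phi}{\delta'}\Bigr\rceil+1,\qquad
\omega=\frac{\delta}{12L},\qquad
\Gamma=\Bigl\lceil\frac{\Phi}{\omega}\Bigr\rceil .
\]
Let $Q$ be given by Lemma~\ref{lem:template}, and choose integers
\[
r\ge\frac{(10\,Q\Gamma\kappa+6L)\,m_0}{\epsilon R}\qquad\text{and}\qquad\gamma\ge\frac{2rR}{y_0}.
\]
Fix a template for this $\gamma$ and let $N$ be its number of gadgets. In each gadget, \emph{designate} one route whose profile is $P_0$, where $P_0\in\P$ is fixed with $P_0\cdot\vec m=R$. None of these choices depends on the input of the reduction.

\medskip\noindent\emph{Construction.}
Given an instance $\mathcal C$ of \splitting with $\lambda$ sets, let $\Lambda=r\lambda$. In the skeleton, replace each link of type $\tau$ by a path of $\Lambda$ edges of type $\tau$. Replace each connector $(p,q)$ by a path of $\lambda$ edges from $p$ to a new vertex $a$, followed by a switch from $a$ to $q$. All edges within connectors have type $\tau_0$.

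Each gadget $k$ has a \emph{main commodity} from $s_k$ to $t_k$ with demand $1$. For each of its connectors it also has $2\lambda+1$ \emph{guards}. These are commodities with demand $\Gamma$, one for the pair $(p,a)$ and one for each guarded pair of the switch. The instance has polynomial size, and all its demands and prices are constants.

A simple path between two terminals can enter a link or a connector only by crossing it from one end to the other. So it corresponds to a simple path in the skeleton, and Lemma~\ref{lem:paths} applies to it. Crossing a connector takes at least $\lambda+2$ edges.

\medskip\noindent\emph{The relaxation.}
Route each main commodity along its designated route, crossing each connector with $\lambda+2$ edges. With respect to $\vec m$, this path has length at most $\Lambda R+6L\lambda m_0$. The guards of a connector have \emph{direct paths} with $\lambda+4\lambda$ edges in total. So the guards of a gadget cost at most $10\,Q\Gamma\lambda m_0$ on their direct paths. By the choice of $r$,
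\begin{equation}\label{eq:yes}
C^*\le N\bigl(\Lambda R+6L\lambda m_0+10\,Q\Gamma\kappa\lambda m_0\bigr)\le(1+\epsilon)\,N\Lambda R .
\end{equation}

\medskip\noindent\emph{Splittable instances.}
We show that the bound~\eqref{eq:yes} also holds for $\OPT$. Turn off all switches outside the designated routes by setting $y_e=\infty$ on the edges that Lemma~\ref{lem:switch}(a) discards. Set $y_e=y_e^*$ on all other edges, and apply Lemma~\ref{lem:latency}(a).

Every guard still has a direct path. On a shortest path it pays at most $\kappa$ times the latency of the direct path, because $c_e(y_e^*)\le\kappa y_e^*$. So the guards of a gadget cost at most $10\,Q\Gamma\kappa\lambda m_0$.

It remains to check that the designated route is a shortest path for the main commodity of $k$. Its latency is at most $(1+\epsilon)\Lambda R$, and it is the only route of $k$ with finite latency. A path as in (ii) has latency at least $\gamma\lambda y_0\ge2\Lambda R$. A path as in (iii) with finite latency contains the designated route of another gadget, and all designated routes have the same latency. Hence $\OPT\le(1+\epsilon)N\Lambda R$.

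\medskip\noindent\emph{Non-splittable instances.}
Let $\vec v\in\W(\vec z)$ have finite cost, and let $\vec y$ be its vector of latencies. Charge each unit of flow on a path $\Pi$ the amount $\sum_{e\in\Pi}c_e(y_e)$. By Lemma~\ref{lem:latency}(b), the charges add up to at most $C(\vec v,\vec z)$. Label a link whose edges have average latency $\bar y$ by $\min\{\lfloor\bar y/\delta'\rfloor,W-1\}$. We claim that the commodities of every flat gadget $k$ are charged at least $(1-\epsilon)\Lambda\Phi$ in total.

If some guard of $k$ has latency above $\omega\Lambda$, it is charged at least $\Gamma\omega\Lambda\ge\Lambda\Phi$. So assume that there is no such guard. By Lemma~\ref{lem:switch}(b), every connector $(p,q)$ of $k$ then satisfies
\begin{equation}\label{eq:connector}
\dist_{\vec y}(p,q)\le3\omega\Lambda .
\end{equation}

Let $\Pi$ be any path used by the main commodity of $k$. In case (ii), its charge per unit is at least $\gamma\lambda m_0\ge2\Lambda R\ge\Lambda\Phi$. In case (iii), it is at least $\Lambda(2R-\max_\tau m_\tau)\ge(1-\epsilon)\Lambda\Phi$, by Lemma~\ref{lem:menu}(c). So let $\Pi$ follow a route of $k$, with profile $P$. We may assume that all links of $\Pi$ have average latency below $\Phi$, since otherwise the charge is at least $\Lambda\Phi$. Their labels are then smaller than $W-1$.

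Let $\bar y_\tau>0$ be the average latency of the $\Lambda P_\tau$ edges in the links of type $\tau$ on $\Pi$. Let $w_\tau$ be the smallest label of a link of type $\tau$ in $k$. Then $\bar y_\tau\ge\delta'w_\tau$ and $w_\tau<W-1$. Consequently, every lowest link of type $\tau$ has average latency less than $\delta'(w_\tau+1)\le\bar y_\tau+\delta'$.

Since $k$ is flat, each $P'\in\P$ is the profile of a route of lowest links. As $\Pi$ is a shortest path, the triangle inequality along this route and~\eqref{eq:connector} give
\[
\Lambda\,P\cdot\bar{\vec y}\;\le\;\dist_{\vec y}(s_k,t_k)\;\le\;\Lambda\,(P'\cdot\bar{\vec y}+L\delta')+2L\cdot3\omega\Lambda\;=\;\Lambda\,(P'\cdot\bar{\vec y}+\delta).
\]
By the convexity of the functions $c_\tau$ and Lemma~\ref{lem:menu}(a), the charge per unit on $\Pi$ is at least $\Lambda\,P\cdot\vec c(\bar{\vec y})\ge\Lambda\Phi$. This proves the claim. Lemma~\ref{lem:template}(c) now yields
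\[
\OPT\ge(1-5\epsilon)(1-\epsilon)\,N\Lambda\Phi>\alpha\,(1+\epsilon)\,N\Lambda R,
\]
where the second inequality follows from Lemma~\ref{lem:menu}(b) and~\eqref{eq:eps}.

An $\alpha$-approximation therefore decides whether $\mathcal C$ is splittable. By~\eqref{eq:yes}, every non-splittable $\mathcal C$ gives an instance with $\OPT>\alpha\,C^*$.
\end{proof}

\subsection{An Explicit Barrier}

A single latency function already forces the value $\rho_\Delta$ from~\eqref{eq:rho}. With a low price it behaves like a constant, and with a high price it behaves like a monomial.

\begin{proposition}\label{pro:lower}
If $\S$ contains a function $a+bx^\Delta$ with $a,b,\Delta>0$, then $\rho(\S)\ge\rho_\Delta$.
\end{proposition}

\begin{proof}
For a price $\ell$, define $w>0$ by $\Delta w^{1+1/\Delta}=\ell\,b^{1/\Delta}$. The corresponding type has $m=a+(\Delta+1)w$. Its cost $c(y)$ is finite only for $y>a$, and it satisfies
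\[
c(y)\ge y+\ell\,(b/y)^{1/\Delta}=w\bigl(y/w+\Delta\,(y/w)^{-1/\Delta}\bigr).
\]
Let $T$ consist of two such types, with parameters $w_1$ and $w_2$. Define
\[
f(u)=\begin{cases}\dfrac{u}{\Delta+1},&0\le u\le1,\\[2mm]
1-\dfrac{\Delta}{\Delta+1}\exp\Bigl(\dfrac{1-u^{1+1/\Delta}}{\Delta+1}\Bigr),&u\ge1.\end{cases}
\]
The function $f$ is increasing and continuously differentiable. For $u\ge1$ it satisfies
\begin{equation}\label{eq:ode}
f(u)+\Delta u^{-1/\Delta}f'(u)=1
\end{equation}
and $(\ln f')'(u)=(u^{-1}-u^{1/\Delta})/\Delta\le0$. So $f$ is concave, and $uf'(u)\le f(u)$.

Write $x_1=y_1/a$, $x_2=y_2/w_2$ and $u=x_2/x_1$. The function $B(\vec y)=x_1f(u)$ is concave, homogeneous and differentiable. Its gradient is $P=\bigl((f(u)-uf'(u))/a,\;f'(u)/w_2\bigr)$. Suppose that $\vec c(\vec y)$ is finite, so that $x_1>1$. Using $c_1(y_1)\ge y_1$ and the above bound for $c_2$, we obtain
\[
P\cdot\vec c(\vec y)\ge\bigl(f(u)-uf'(u)\bigr)x_1+f'(u)\bigl(x_2+\Delta x_2^{-1/\Delta}\bigr).
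\]
If $u\le1$, the right-hand side is $(x_2+\Delta x_2^{-1/\Delta})/(\Delta+1)\ge1$. If $u>1$, put $\beta=u^{-1/\Delta}f'(u)$ and note that $\beta\le f(u)$. By convexity, $\Delta x_1^{-1/\Delta}\ge\Delta-(x_1-1)$. So the right-hand side equals
\[
x_1f(u)+\beta\Delta x_1^{-1/\Delta}\ge f(u)+\Delta\beta+(x_1-1)(f(u)-\beta)\ge1,
\]
by~\eqref{eq:ode}. Thus $B$ is a barrier. As $w_1\to0$ and $w_2\to\infty$, the value $B(\vec m)$ tends to $f(\Delta+1)=1/\rho_\Delta$.
\end{proof}

\section{Approximation}

We present two algorithms. The first is very simple and is optimal for the classes in Table~\ref{tab:results}. The second is optimal for every $\S$. Both are built from one operation: to \emph{realize} a latency vector $\vec y$ is to route each commodity on a $\vec y$-shortest path and to buy the capacities of Lemma~\ref{lem:latency}(a).

\subsection{Sweeping a Segment}

Algorithm~\ref{alg:sweep} moves from the latencies $\vec y^*$ of the relaxation to the marginal costs $\vec m=\vec y^*+\vec g^*$. Its last candidate is Marcotte's heuristic, called \textsc{BringToEquilibrium} in~\cite{GHK17}.

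\begin{algorithm}[ht]
\caption{\sweep with parameter $n\ge1$}\label{alg:sweep}
\begin{algorithmic}[1]
\FOR{$i=0,\dots,n$}
\STATE $(\vec v^i,\vec z^i)\gets$ realization of $\vec y^i=\vec y^*+\frac in\,\vec g^*$
\ENDFOR
\RETURN the cheapest of these solutions
\end{algorithmic}
\end{algorithm}

For $\Delta>0$, let $\S_\Delta$ be the set of all finite-valued functions $S$ as in Assumption~\ref{ass} for which $x\mapsto S(x^{1/\Delta})$ is concave. It contains the non-constant polynomials with non-negative coefficients and degree at most $\Delta$. The set $\S_1$ consists of the concave latency functions.

\begin{theorem}\label{thm:sweep}
\sweep returns a solution of cost at most $C^*/(1-\theta_n)$, where
\begin{itemize}
\item[(a)] $\theta_n=(1+1/n)^{-n}$ for arbitrary $\S$, and
\item[(b)] $\displaystyle\theta_n=\frac{\Delta}{\Delta+1}\prod_{i=1}^n\Bigl(1+\frac{(1+\Delta i/n)^{1/\Delta}}{n}\Bigr)^{-1}$ if $\S\subseteq\S_\Delta$.
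\end{itemize}
The guarantee is $\eu/(\eu-1)+O(1/n)$ in case (a) and $\rho_\Delta+O(1/n)$ in case (b).
\end{theorem}

\begin{proof}
Let $H$ be the cost of the output, and put $F_i=F(\vec y^i)$ and $Z_i=\vec v^i\cdot\vec g^*$. Note that $F_n=C^*$. Suppose that $h_i>0$ satisfies $g_e(y^i_e)\le h_i\,g_e^*$ for all $e$. Then $H\le F_i+h_iZ_i$. For $i\geq 1$ we also have $F_{i-1}\le\vec v^i\cdot\vec y^{i-1}=F_i-Z_i/n$. Eliminating $Z_i$ gives
\begin{equation}\label{eq:step}
H-F_i\le nh_i\,(F_i-F_{i-1}),
\end{equation}
which is the same as $H-F_i\le(H-F_{i-1})/(1+1/(nh_i))$. Therefore
\begin{equation}\label{eq:product}
H-C^*\le(H-F_0)\prod_{i=1}^n\Bigl(1+\frac1{nh_i}\Bigr)^{-1}.
\end{equation}
As $g_e$ is decreasing, we can always take $h_i=1$. Together with $F_0\ge0$, this proves (a).

For (b), let $u_e=S_e^{-1}(y^*_e)$. It minimizes $S_e(x)+\ell_e/x$, so $g_e^*=\ell_e/u_e=u_eS_e'(u_e)$. The concave function $x\mapsto S_e(x^{1/\Delta})$ lies below its tangent at $u_e^\Delta$. This means that
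\[
S_e(x)\le y_e^*+\frac{g_e^*}{\Delta}\bigl((x/u_e)^\Delta-1\bigr)\qquad\text{for all }x\ge0 .
\]
For $x=u_e(1+\Delta i/n)^{1/\Delta}$ we get $S_e(x)\le y_e^i$, and hence $g_e(y^i_e)\le\ell_e/x$. So we can take $h_i=(1+\Delta i/n)^{-1/\Delta}$. For $x=0$ we get $g_e^*\le\Delta y_e^*$. Thus $H\le F_0+Z_0\le(1+\Delta)F_0$, that is, $H-F_0\le\frac{\Delta}{\Delta+1}H$. Now (b) follows from~\eqref{eq:product}.

Finally, the logarithm of the product in (b) is within $O(1/n)$ of
\[
-\int_0^1(1+\Delta s)^{1/\Delta}\,\mathrm ds=\frac1{\Delta+1}-(\Delta+1)^{1/\Delta}.\qedhere
\]
\end{proof}

For affine latencies, $n=2$ already gives the guarantee $7/6<49/41$.

\begin{remark}\label{rem:rational}
For polynomials with rational coefficients, \sweep can be run in rational arithmetic. By bisection, find a rational value of $v_e/z_e$ whose latency $\hat y^i_e$ lies in $[y_e^i,(1+\xi)y^i_e]$, and realize $\hat{\vec y}^i$. The result is an exact equilibrium. We have $\vec v^i\cdot\vec y^i\le\vec v^i\cdot\hat{\vec y}^i\le(1+\xi)F_i$ and $g_e(\hat y^i_e)\le g_e(y_e^i)$. So~\eqref{eq:step} acquires an additive error of at most $(n+1)\xi C^*$, and the bound on $H-F_0$ one of at most $\xi C^*$. With $\xi=n^{-3}$, the guarantee changes by $O(1/n)$.
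\end{remark}

By Theorem~\ref{thm:hardness}, every bound on $\OPT/C^*$ is an upper bound on $\rho(\S)$. Since $\rho_\Delta\to\eu/(\eu-1)$ as $\Delta\to\infty$, Theorem~\ref{thm:sweep} and Proposition~\ref{pro:lower} give the values in Table~\ref{tab:results}.

\begin{corollary}\label{cor:values}
Every $\S$ satisfies $\rho(\S)\le\eu/(\eu-1)$. Moreover, the following holds.
\begin{itemize}
\item[(a)] $\rho(\S)=\eu/(\eu-1)$ if $\S$ contains $1+x^\Delta$ for arbitrarily large $\Delta$.
\item[(b)] $\rho(\S)=\rho_\Delta$ if $\S\subseteq\S_\Delta$ and $\S$ contains a function $a+bx^\Delta$ with $a,b>0$.
\item[(c)] In particular, $\rho(\S)=2/(2-\eu^{-3/2})$ for the affine and for the concave latency functions.
\end{itemize}
\end{corollary}

\subsection{An Optimal Algorithm for Every Set of Latency Functions}

For general $\S$, we optimize over the sequence of latency vectors. Fix $\eta\in(0,1/6)$, and let $T$ be the set of types that occur in the instance. For $\vec x\in\R^T_{\ge0}$ and $s\geq 0$, define
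\[
\varphi_\tau(\vec x,s)=(1-\eta)\,x_\tau-\eta\,s\,g_\tau(x_\tau/s)\qquad(\tau\in T),
\]
where the second term is $0$ if $s=0$. For $s>0$, this says $\varphi(\vec x,s)=\vec x-\eta s\,\vec c(\vec x/s)$. Because $g_\tau$ is non-negative and non-increasing, $\varphi$ is non-decreasing in $\vec x$ and non-increasing in $s$. It is also positively homogeneous and superadditive:
\begin{equation}\label{eq:super}
\varphi(\vec x+\vec x',s+s')\ge\varphi(\vec x,s)+\varphi(\vec x',s').
\end{equation}
Indeed, \eqref{eq:super} follows from the convexity of $g_\tau$ if $s,s'>0$, and from its monotonicity otherwise.

A \emph{schedule} is a finite sequence $(s_1,\dots,s_n)$ of non-negative numbers. Its \emph{value} is $\eta\sum_is_i$. It is \emph{admissible} for $\vec x$ if the iterates $\vec x^0=\vec x$ and $\vec x^i=\varphi(\vec x^{i-1},s_i)$ are all non-negative. By monotonicity, a schedule stays admissible when $\vec x$ is increased, when its entries are decreased, and when zeros are appended.

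\begin{algorithm}[ht]
\caption{\follow with parameter $\eta$}\label{alg:follow}
\begin{algorithmic}[1]
\STATE $n\gets\lceil\eta^{-1}\ln(1/\eta)\rceil$
\STATE Among the schedules of length $n$ with entries in $\frac1n\mathbb Z\cap[0,1/\eta]$ that are admissible for $\vec m$, find one of maximum value. Let $\vec x^0,\dots,\vec x^n$ be its iterates.
\FORALL{$i$ with $s_i>0$}
\STATE $(\vec v^i,\vec z^i)\gets$ realization of $\vec x^{i-1}/s_i$, where each edge takes the entry of its type
\ENDFOR
\RETURN the cheapest of these solutions
\end{algorithmic}
\end{algorithm}

The number of schedules in line~2 depends only on $\eta$, so Algorithm~\ref{alg:follow} runs in polynomial time for fixed $\eta$. It does not need to know $\S$. Its analysis has two parts: a schedule of large value yields a cheap solution, and the absence of such a schedule yields a barrier.

\begin{lemma}\label{lem:telescope}
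If the schedule in line~2 has value $\nu>0$, then the output costs at most $C^*/\nu$.
\end{lemma}

\begin{proof}
Let $s_i>0$. By admissibility, $\vec c(\vec x^{i-1}/s_i)$ is finite, so the realization exists. The flow $\vec v^i$ uses $\vec x^{i-1}$-shortest paths. Hence
\[
F(\vec x^{i-1})-F(\vec x^i)\ge\vec v^i\cdot(\vec x^{i-1}-\vec x^i)=\eta s_i\,\vec v^i\cdot\vec c(\vec x^{i-1}/s_i)=\eta s_i\,C(\vec v^i,\vec z^i).
\]
If $s_i=0$, the left-hand side is non-negative. Now sum over $i$, and use $F(\vec x^0)=C^*$ and $F(\vec x^n)\ge0$.
\end{proof}

Let $B_\eta(\vec x)$ be the supremum of the values of all schedules, of any length, that are admissible for $\vec x$. As $\vec x^{i-1}-\vec x^i\ge\eta s_i\vec m$, we have
\begin{equation}\label{eq:bounded}
0\le B_\eta(\vec x)\le\min_{\tau\in T}x_\tau/m_\tau .
\end{equation}

\begin{lemma}\label{lem:dual}
The function $B_\eta/(1-\eta)$ is a barrier on $T$. Consequently, $B_\eta(\vec m)\ge(1-\eta)/\rho(\S)$.
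\end{lemma}

\begin{proof}
The function $B_\eta$ is positively homogeneous because $\varphi$ is. Given admissible schedules for $\vec x$ and $\vec x'$, pad them with zeros to equal length and add them. By~\eqref{eq:super} and monotonicity, the sum is admissible for $\vec x+\vec x'$. So $B_\eta$ is superadditive, and hence concave.

Let $\vec c(\vec y)$ be finite, and put $\vec y'=\vec y+\frac{\eta}{1-\eta}\vec c(\vec y)$. Since $\vec g(\vec y')\le\vec g(\vec y)$,
\[
\varphi(\vec y',1)=(1-\eta)\,\vec y+\eta\,\vec c(\vec y)-\eta\,\vec g(\vec y')\ge\vec y .
\]
So, if a schedule is admissible for $\vec y$, putting the entry $1$ in front of it gives an admissible schedule for $\vec y'$. For every supergradient $P$ of $B_\eta$ at $\vec y$, it follows that
\[
\eta\le B_\eta(\vec y')-B_\eta(\vec y)\le\frac{\eta}{1-\eta}\,P\cdot\vec c(\vec y).
\]
Thus $P\cdot\vec c(\vec y)\ge1-\eta$.
\end{proof}

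\begin{theorem}\label{thm:follow}
\follow returns a solution of cost at most $\dfrac{\rho(\S)}{1-6\eta}\,C^*$.
\end{theorem}

\begin{proof}
Take any schedule that is admissible for $\vec m$, padded to length at least $n$. Its $n$-th iterate is at most $(1-\eta)^n\vec m\le\eta\vec m$. By~\eqref{eq:bounded}, the entries after the $n$-th contribute at most $\eta$ to the value, and every entry is at most $1/\eta$. Drop the entries after the $n$-th, and round the others down to multiples of $1/n$. This preserves admissibility and loses at most $2\eta$ in total. By Lemma~\ref{lem:dual} and $1\le\rho(\S)\le2$, the schedule in line~2 therefore has value
\[
\nu\ge B_\eta(\vec m)-2\eta\ge\frac1{\rho(\S)}-3\eta\ge\frac{1-6\eta}{\rho(\S)}.
\]
Lemma~\ref{lem:telescope} completes the proof.
\end{proof}

Letting $\eta\to0$ shows that $\OPT\le\rho(\S)\,C^*$ for every instance. Together with Theorem~\ref{thm:hardness}, this proves Theorem~\ref{thm:main}.

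\section{Conclusion}

We have shown that the approximability of CNDP is governed by the relaxation without equilibrium constraints, for every set of semi-convex latency functions. The worst-case gap of the relaxation can be achieved up to any $\epsilon>0$, and it cannot be beaten unless $\classP=\classNP$. We computed this gap for affine, concave, polynomial and general latencies. For other sets, Definition~\ref{def:barrier} gives a variational formula rather than a closed form.

In the budgeted version of CNDP, only the routing cost is minimized and the investment is constrained. For affine latencies, Gairing, Harks and Klimm~\cite{GHK17} gave a $4/3$-approximation and a matching lower bound that uses a separate budget for individual edges. They asked whether one global budget suffices for such a lower bound. A single switch shows that it does; the proof is in the appendix.

\begin{proposition}\label{pro:budget}
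For affine latencies, on directed and on undirected networks, it is $\classNP$-hard to approximate the minimum equilibrium routing cost subject to one upper bound on $\sum_e\ell_ez_e$ within any factor smaller than $4/3$.
\end{proposition}

Our reductions use many commodities and, in Theorem~\ref{thm:hardness}, networks of large girth. It would be interesting to know whether better guarantees are possible for CNDP on planar networks, which are closer to road networks, and whether Proposition~\ref{pro:budget} holds for a single commodity.

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:menu}}

\begin{proof}
Let $\vec1$ be the all-ones vector, and choose $\sigma>0$ with $2\sigma\,\vec1\cdot\vec m\le\epsilon$. The set
\[
Y=\{\vec y\in\R^T_{>0}:\sigma\,c_\tau(y_\tau)\le1\text{ for all }\tau\in T\}
\]
is compact, $\vec c$ is continuous on it, and it contains $\vec m$ by~\eqref{eq:twice}. Let $\Q$ be the set of all supergradients of $B$ at points of $Y$. The supergradients of a concave function over a compact subset of the interior of its domain form a compact set~\cite[Theorem~24.7]{Rock70}, so $\Q$ is compact.

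There is a $\delta>0$ such that for all $\vec q\in\Q$ and $\vec y\in Y$,
\[
\vec q\cdot\vec y\le B(\vec y)+2\delta\quad\Longrightarrow\quad\vec q\cdot\vec c(\vec y)\ge1-\epsilon. \tag{$*$}
\]
Otherwise, compactness gives $\vec q\in\Q$ and $\vec y\in Y$ with $\vec q\cdot\vec y\le B(\vec y)$ and $\vec q\cdot\vec c(\vec y)\le1-\epsilon$. As $\vec q\cdot\vec x\ge B(\vec x)$ for all $\vec x$, the vector $\vec q$ is then a supergradient at $\vec y$. This contradicts Definition~\ref{def:barrier}.

Choose a rational $\xi\in(0,\sigma]$ with $\xi\,\vec1\cdot\vec y\le\delta$ for all $\vec y\in Y$. Let $\P$ be the finite set obtained by rounding each vector $\vec q+\sigma\vec1$ with $\vec q\in\Q$ up to multiples of $\xi$. Let $\Phi=1-\epsilon$.

We verify (a). Let $P\in\P$ arise from $\vec q$. If $\vec y\notin Y$, then $P\cdot\vec c(\vec y)>1$, since $P\ge\sigma\vec1$. If $\vec y\in Y$, rounding a supergradient at $\vec y$ gives a $P'\in\P$ with $P'\cdot\vec y\le B(\vec y)+\sigma\vec1\cdot\vec y+\delta$. The hypothesis of (a) then implies $\vec q\cdot\vec y\le B(\vec y)+2\delta$. By $(*)$, we get $P\cdot\vec c(\vec y)\ge\vec q\cdot\vec c(\vec y)\ge\Phi$.

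Rounding a supergradient at $\vec m$ shows that $R\le B(\vec m)+2\sigma\vec1\cdot\vec m\le B(\vec m)+\epsilon$, which is (b). Applying (a) at $\vec y=\vec m$ and using~\eqref{eq:twice} gives $\Phi\le2R$. Finally, multiply $\P$, $\delta$ and $\Phi$ by a large integer multiple of $1/\xi$. This preserves all these properties, makes the profiles integral, and ensures that $m_\tau\le\epsilon\Phi$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:paths}}

\begin{proof}
Suppose that $\Pi$ has fewer than $\gamma$ connectors. Let $I$ be the subgraph of the incidence graph formed by the edges $\{k',f\}$ for which $\Pi$ contains a connector of gadget $k'$ with an end on link $f$. Two consecutive connectors of $\Pi$ either meet at a terminal, and then belong to the same gadget, or have ends on a common link. So $I$ is connected. It contains $k$ and has fewer than $2\gamma$ edges, so it is a tree.

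If $k$ is the only gadget in $I$, then all connectors of $\Pi$ belong to $k$. Every link of $\Pi$ lies between two of these connectors, so it belongs to $k$ as well. Hence $\Pi$ is a route of $k$.

Otherwise, let $k'\neq k$ be a gadget at maximum distance from $k$ in $I$, and let $f$ be its neighbor in the direction of $k$. All other neighbors of $k'$ are leaves of $I$. Let $\Pi'$ consist of those edges of $\Pi$ that are connectors of $k'$ or links among these leaves. Then $\Pi'$ is non-empty, lies in gadget $k'$, and avoids $f$.

Let $p$ be a vertex of $\Pi'$ that is not an end of $f$. It is a terminal of $k'$ or an end of one of the leaves, so $\Pi$ has two edges at $p$. In the first case, both are connectors of $k'$. In the second case, each of them is the leaf itself or a connector with an end on the leaf, and such a connector belongs to $k'$. So $p$ has degree two in $\Pi'$.

As $\Pi'$ is a subgraph of a path, it must be a single path between the two ends of $f$. The routes of $k'$ are internally disjoint. So $\Pi'$ follows the route of $f$ back to $s_{k'}$, traverses another route completely, and returns from $t_{k'}$ along the route of $f$. This is case (iii).
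\end{proof}

\subsection*{Proof of Proposition~\ref{pro:budget}}

\begin{proof}
Fix a small rational $\epsilon>0$ and an instance $\mathcal C$ of \splitting with $\lambda$ sets. Take a switch from $a$ to $b$ whose edges have latency function $x$. Add a vertex $t$, an edge $(b,t)$ with latency function $x$ and price $1$, and an edge $(a,t)$ with latency function $1+x$. Let $Z=9\lambda^2/\epsilon^3$. All edges other than $(b,t)$ have the price $\epsilon/(Z|E|)$, and the budget is $1+\epsilon$. Two main commodities of demand $1/2$ travel from $a$ and from $b$ to $t$. Each guarded pair is a commodity of demand $1/\epsilon$.

Suppose that $\mathcal C$ is splittable. Buy capacity $1$ on $(b,t)$, and capacity $Z$ on $(a,t)$ and on the subgraph from Lemma~\ref{lem:switch}(a). This respects the budget. Each main commodity can use only its direct edge, and together they pay $3/4+1/(4Z)$. The other commodities stay within the switch and have total demand $2\lambda/\epsilon$. Each of them has latency at most $4\lambda/(\epsilon Z)$, so they pay at most $8\lambda^2/(\epsilon^2Z)$. The routing cost is at most $3/4+\epsilon$.

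Suppose that $\mathcal C$ is not splittable, and consider an equilibrium for capacities within the budget. If some guarded pair has distance above $\epsilon$, the routing cost exceeds $1$. Otherwise $\dist(a,b)\le2\epsilon$ by Lemma~\ref{lem:switch}(b). If the edge $(a,t)$ carries flow, it is a shortest path between its ends. Then $\dist(a,t)\ge1$, and so $\dist(b,t)\ge1-2\epsilon$. If it carries no flow, both main commodities use $(b,t)$, whose latency is then at least $1/(1+\epsilon)$. In either case the routing cost is at least $1-2\epsilon$. The ratio $(1-2\epsilon)/(3/4+\epsilon)$ tends to $4/3$ as $\epsilon\to0$.
\end{proof}

\end{document}
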